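\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\pmd}{pmd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\height}{height}

\begin{document}

\title[Radicality of ideals of orthogonal representations]{On the dimensions in which the ideal of orthogonal representations of a graph is radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

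\begin{abstract}
Let $L_G(d)$ be the ideal expressing that adjacent vertices of a graph $G$ are sent to orthogonal vectors of $K^d$, where $\chara(K)\neq 2$. It is known that $L_G(d)$ is radical for $d\le 2$ and for all large $d$. We prove that there is no other restriction: every finite set of integers $\ge 3$ is the set of all $d$ for which $L_G(d)$ is not radical, for some connected planar graph $G$. This answers a question of Conca and Welker in every characteristic other than $2$. For the proof we extend the radicality theorem for $d=2$ to a theorem on cones in dimension $3$, and we show that cacti and all sufficiently subdivided graphs have radical ideals in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

An orthogonal representation of a graph, in the sense of Lov\'asz \cite{Lo}, assigns vectors to the vertices so that non-adjacent vertices receive orthogonal vectors. The geometry of the set of these representations was first examined in \cite{LSS}. For algebraic purposes it is convenient to pass to the complementary graph. So let $G=(V,E)$ be a finite simple graph, $K$ a field and $d\ge 1$. For $v\in V$ let $x_v=(x_{v1},\dots,x_{vd})$ be a vector of variables, and let $T$ be the polynomial ring over $K$ in all $x_{vk}$. The \emph{Lov\'asz--Saks--Schrijver ideal} $L_G(d)\subset T$ is generated by the polynomials
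\[
f_e=\ip{x_u}{x_v}=\sum_{k=1}^d x_{uk}x_{vk},\qquad e=\{u,v\}\in E .
\]
We set $R_G(d)=T/L_G(d)$ and
\[
D_K(G)=\{d\ge 1 : L_G(d)\text{ is not radical}\}.
\]

The ideal $L_G(1)$ is generated by squarefree monomials, so $1\notin D_K(G)$. Herzog, Macchia, Saeedi Madani and Welker \cite[Thm.~1.1]{HMMW} proved that $2\notin D_K(G)$ if $\chara(K)\neq2$, and conjectured in their preprint that $D_K(G)=\emptyset$ in characteristic $0$. Conca and Welker \cite[Sect.~3]{CW} disproved this by finding, with a computer, three graphs with $3\in D_K(G)$. They also showed that $D_K(G)$ is finite. Namely, let $\pmd(G)$ be the least $p$ for which $E$ has a partition into matchings $M_1,\dots,M_p$ such that, for each $i$, some real vertex weights have positive sum on every edge of $M_i$ and negative sum on every edge of $M_{i+1}\cup\dots\cup M_p$. Then over any field
\begin{equation}\label{pmd}
L_G(d)\text{ is a radical complete intersection of height $|E|$ for all } d\ge \pmd(G),
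\end{equation}
see \cite[Thm.~1.3]{CW}. The best bound of this kind in terms of $|V|$ is due to Casabella and Sammartano \cite{CS}. Conca and Welker asked which patterns can occur in the set of those $d$ for which $L_G(d)$ is radical \cite[Question~9.1]{CW}. Our main result is the answer for $\chara(K)\ne 2$.

\begin{Theorem}\label{patterns}
Let $\chara(K)\neq 2$ and let $D$ be a set of positive integers. There is a graph $G$ with $D_K(G)=D$ if and only if $D$ is finite and $1,2\notin D$. In this case $G$ can be chosen connected, planar and independent of $K$.
\end{Theorem}

Thus radicality can be lost and regained any number of times, at prescribed values of $d$. The essential case is $D=\{r\}$. Here one has to prove radicality for all $d<r$, in a range where our ideals are not complete intersections. The next two theorems serve this purpose.

Call a graph \emph{thin} if each of its non-empty induced subgraphs has a vertex of degree at most $1$ or two adjacent vertices of degree $2$. Forests are thin, and so are cacti, that is, graphs in which no edge lies on two cycles. Any graph becomes thin when every edge is subdivided at least twice.

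\begin{Theorem}\label{thin}
If $G$ is thin, then $L_G(d)$ is radical for all $d\ge3$ and over every field.
\end{Theorem}

Hence the conjecture of \cite{HMMW} holds for thin graphs. Radicality was known for forests \cite[Thm.~1.5]{CW}, and for unicyclic graphs when $d\geq 3$ is at least the maximal degree \cite{NKV}.

\begin{Theorem}\label{cone}
Let $\chara(K)\ne2$, and suppose that $G$ has a vertex $o$ which is adjacent to all other vertices of degree at least $2$. Then
\[
(x_{o1},x_{o2},x_{o3})\sqrt{L_G(3)}\subset L_G(3).
\]
In particular, $L_G(3)$ is radical if and only if $L_{G-o}(3)$ is radical.
\end{Theorem}

This contains \cite[Thm.~1.1]{HMMW}, which is recovered by inverting $\ip{x_o}{x_o}$; see Remark~\ref{recover}.

For $d\ge 4$ our nilpotent elements are produced by attaching leaves, that is, new vertices of degree one. For large $d$ we can say exactly when this is possible.

\begin{Theorem}\label{leaves}
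Let $H$ be a graph, $K$ any field and $d\ge\max\{2,\pmd(H)\}$. Then $L_G(d)$ is radical for all graphs $G$ obtained by attaching leaves to vertices of $H$ if and only if $H$ is a union of two forests.
\end{Theorem}

Theorems~\ref{thin} and~\ref{leaves} are proved in Section~\ref{koszul}. The tool is the spectral sequence of a Koszul complex on a product of projective spaces, which is familiar from the theory of resultants and syzygies \cite{GKZ,We}. Section~\ref{three} contains the proof of Theorem~\ref{cone}. In Section~\ref{single} we construct graphs $G_r$ with $D_K(G_r)=\{r\}$, and in Section~\ref{all} we assemble them.

As observed in \cite{CW}, the ideals $L_G(d)$ are tied to determinantal ideals by invariant theory. Let $A_G$ be the generic symmetric $(V\times V)$-matrix with zeros in the positions given by the edges of $G$, and let $I_t(A_G)$ be the ideal of its $t$-minors.

\begin{Corollary}\label{minors}
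Let $\chara(K)=0$. The sets $\{t\ge 1: I_t(A_G)\text{ is not radical}\}$, where $G$ ranges over all graphs, are exactly the finite sets of integers $\ge4$.
\end{Corollary}

\begin{Remark}\label{char2}
In characteristic $2$ our answer is only partial. There $2\in D_K(G)$ if and only if $G$ is not bipartite \cite[Thm.~1.2]{HMMW}. Our proof shows that $D_K(G)\cap\{5,6,\dots\}$ can be any finite set, but we do not determine how this set may be combined with the values $2,3,4$.
\end{Remark}

\section{The Koszul complex of $L_G(d)$ on a product of projective spaces}\label{koszul}

Our ideals are defined over the prime field, which is perfect, so their radicals commute with field extension. We therefore assume throughout that $K$ is algebraically closed. In this section $d\ge2$. Except in the proof of Theorem~\ref{leaves}, we allow $\ip{\,}{\,}$ to be any non-degenerate symmetric bilinear form on $K^d$. We repeatedly use that a scheme which is flat with reduced fibers over a reduced scheme is reduced \cite[Thm.~23.9]{Ma}.

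We grade $T$ by $\ZZ^V$, giving $x_{vk}$ the unit vector $\eps_v$ as its degree. We write $\one=\sum_v\eps_v$ and compare vectors componentwise. For $U\subset V$ let $G_U$ be the induced subgraph. Then $R_{G_U}(d)$ is the subring of $R_G(d)$ formed by the degrees supported in $U$. Hence
\begin{equation}\label{induced}
D_K(G_U)\subset D_K(G).
\end{equation}
Moreover, the nilradical is graded. So $R_G(d)$ is reduced as soon as no $R_{G_U}(d)$ has a non-zero nilpotent element of a degree $a\in\ZZ^U$ with $a\ge\one$.

Let $X_G$ be the subscheme of $P=(\PP^{d-1})^V$ defined by the $f_e$. For $b\in\ZZ^V$ let
\[
\rho_b\colon R_G(d)_b\longrightarrow H^0(X_G,\OO(b))
\]
be the natural map. If $a\ge\one$, then every $f\in T_a$ vanishes wherever some vector $x_v$ is zero. So by the Nullstellensatz
\begin{equation}\label{null}
f\in\sqrt{L_G(d)}\iff f\text{ vanishes at all points of }X_G\qquad (f\in T_a,\ a\ge \one).
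\end{equation}

For $F\subset E$ and $S\subset V$ let $\deg_F(v)$ be the number of edges of $F$ at $v$, and $e_F(S)$ the number of edges of $F$ inside $S$. We set $e(S)=e_E(S)$. We call the pair $(S,F)$ \emph{$b$-critical} if $S\ne\emptyset$ and $\deg_F(v)\ge d+b_v$ for all $v\in S$. Its \emph{weight} is $w(S,F)=(d-1)|S|-|F|$. Since $|F|\ge\sum_{v\in S}\deg_F(v)-e_F(S)$, a $b$-critical pair satisfies
\begin{equation}\label{weight}
w(S,F)\le e_F(S)-|S|-\sum_{v\in S}(\deg_F(v)-d)\le e(S)-|S|-\sum_{v\in S}b_v .
\end{equation}

\begin{Lemma}\label{spectral}
Suppose that $X_G$ has codimension $|E|$ in $P$, and let $b\in\ZZ^V$.
\begin{itemize}
\item[(a)] If $j\ge1$ and no $b$-critical pair has weight $j$, then $H^j(X_G,\OO(b))=0$.
\item[(b)] If no $b$-critical pair has weight $0$, then $\rho_b$ is surjective.
\item[(c)] If no $b$-critical pair has weight $-1$, then $\rho_b$ is injective.
\item[(d)] Suppose that no $b$-critical pair has weight $0$, and that there is a $b$-critical pair $(S,E)$ of weight $-1$ with $b_v\ge\deg_E(v)$ for all $v\notin S$. Then $\rho_b$ is not injective.
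\end{itemize}
\end{Lemma}

\begin{proof}
The Koszul complex of the $f_e$ resolves $\OO_{X_G}$. It gives a spectral sequence
\[
\mathsf E_1^{-i,j}=\bigoplus_{F\subset E,\ |F|=i}H^j(P,\OO(b-\deg_F))\ \Longrightarrow\ H^{j-i}(X_G,\OO(b)).
\]
The row $j=0$ is the degree $b$ part of the Koszul complex over $T$. Hence $\mathsf E_2^{0,0}=R_G(d)_b$, and $\rho_b$ is the edge map $\mathsf E_2^{0,0}\twoheadrightarrow \mathsf E_\infty^{0,0}\hookrightarrow H^0(X_G,\OO(b))$.

By the K\"unneth formula, $H^j(P,\OO(c))\ne0$ if and only if there is a set $S$ with $j=(d-1)|S|$, with $c_v\le -d$ for $v\in S$, and with $c_v\ge0$ for $v\notin S$. Thus each non-zero summand with $j>0$ comes from a $b$-critical pair, whose weight is the total degree $j-i$. This proves (a) and (b). The differentials which end in $\mathsf E_s^{0,0}$ for $s\ge2$ start in total degree $-1$ and in a row $j>0$. This proves (c).

In (d) we have $s:=|E|=(d-1)|S|+1\ge2$ and $\mathsf E_1^{-s,s-1}\ne0$. This term lies in the leftmost column, so no differential ends in it. It has total degree $-1$, so it does not survive. The only non-zero term of total degree $0$ is in position $(0,0)$. Hence the differential $\mathsf E_s^{-s,s-1}\to \mathsf E_s^{0,0}$ is non-zero, and $\rho_b$ has a non-zero kernel.
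\end{proof}

We say that $G$ is \emph{$d$-transversal} if for every $U\subset V$ the scheme $X_{G_U}$ is reduced and has codimension $e(U)$ in $(\PP^{d-1})^U$.

\begin{Proposition}\label{criterion}
Let $G$ be $d$-transversal. If no $\one$-critical pair has weight $-1$, then $L_G(d)$ is radical. This applies in particular if $e(S)\le2|S|-2$ for all $S\neq\emptyset$.
\end{Proposition}

\begin{proof}
Let $U\subset V$ and $\one\le a\in\ZZ^U$. An $a$-critical pair of $G_U$ is a $\one$-critical pair of $G$. By Lemma~\ref{spectral}(c) the map $\rho_a$ for $G_U$ is injective. As $X_{G_U}$ is reduced, $R_{G_U}(d)$ has no non-zero nilpotent element of degree $a$. The last assertion follows from \eqref{weight}.
\end{proof}

\begin{Lemma}\label{ears}
\begin{itemize}
\item[(a)] If $\deg(v)\le1$, then $X_G\to X_{G-v}$ is a projective bundle with fibers of dimension $d-1-\deg(v)$. In particular, attaching leaves preserves $d$-transversality.
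\item[(b)] If $d\ge3$ and $u,v$ are adjacent vertices of degree $2$, then $X_G\to X_{G-u-v}$ is flat with reduced fibers of dimension $2(d-1)-3$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (a) is clear. In (b) let $u'$ and $v'$ be the other neighbors of $u$ and $v$; they may coincide. Then $X_G$ is defined by $\ip{x_u}{x_v}=0$ in the bundle over $X_{G-u-v}$ with fibers $\PP(x_{u'}^\perp)\times\PP(x_{v'}^\perp)$. Since $2(d-1)>d$, two hyperplanes of $K^d$ are never orthogonal. So on every fiber the equation is a non-zero bilinear form, and such a form is squarefree. Thus $X_G$ is a relative effective Cartier divisor with reduced fibers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thin}]
By Lemma~\ref{ears} and induction, thin graphs are $d$-transversal for $d\geq 3$. They satisfy $e(S)\le2|S|-2$, because $G_S$ can be reduced to a single vertex by removing in each step one vertex and at most one edge, or two vertices and three edges. Now apply Proposition~\ref{criterion}.
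\end{proof}

\begin{Proposition}\label{nilpotent}
Let $H$ be a $d$-transversal graph on the vertex set $S$, with maximal degree at most $d+1$. Suppose that $e(S)\ge2|S|-1$, and that $e(S')\le2|S'|-2$ for $\emptyset\ne S'\subsetneq S$. Choose integers $a_v\ge1$ with $\sum_{v\in S}a_v=e(S)-|S|+1$. Let $G$ be obtained by attaching leaves to $H$ so that each $v\in S$ has degree $d+a_v$. Then $L_G(d)$ is not radical.
\end{Proposition}

\begin{proof}
The graph $G$ is $d$-transversal and has $\sum_{v\in S}(d+a_v)-e(S)=(d-1)|S|+1$ edges. Set $a_v=1$ for the leaves. Then $(S,E)$ is $a$-critical of weight $-1$. Any other $a$-critical pair $(S',F)$ has $S'\subsetneq S$, and so has weight at most $-2$ by \eqref{weight}. By Lemma~\ref{spectral}(d) the kernel of $\rho_a$ is non-zero, and by \eqref{null} it consists of nilpotent elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{leaves}]
The invariant $\pmd$ does not increase on passing to a subgraph. So $H$ is $d$-transversal by \eqref{pmd}. Its maximal degree is at most $\pmd(H)\le d$. By a theorem of Nash-Williams \cite{NW}, a graph is a union of two forests if and only if $e(S)\le2|S|-2$ for all $S\ne\emptyset$. If $H$ has this property, then so does $G$, and Proposition~\ref{criterion} applies. Otherwise choose a minimal non-empty $S$ with $e(S)\ge2|S|-1$, apply Proposition~\ref{nilpotent} to $H_S$, and use \eqref{induced}.
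\end{proof}

\section{The radical of $L_G(3)$ for a cone with leaves}\label{three}

In this section $d=3$ and $\chara(K)\ne2$. Let $G$ and $o$ be as in Theorem~\ref{cone}, and assume for the moment that $G$ is connected. Let $U$ be the set of neighbors of $o$. Each vertex outside $U\cup\{o\}$ is a leaf attached to a vertex of $U$. Hence the edges not contained in $U$ form a spanning tree $\Gamma$. We set
\[
h=x_o,\qquad q=\ip hh,\qquad Y=X_\Gamma,\qquad B_c=H^0(Y,\OO(c)).
\]
The variety $Y$ is an iterated $\PP^1$-bundle over the plane with coordinates $h$. It has a factor $\PP(h^\perp)$ for each $u\in U$, and one more $\PP^1$ for each remaining leaf. Let $Y_0\subset Y$ be the smooth divisor $q=0$.

\begin{Lemma}\label{tree}
Let $c\in\ZZ^V$ with $c_v\ge0$ for all $v\ne o$.
\begin{itemize}
\item[(a)] If $c_o\ge0$, then $T_c\to B_c$ is surjective. If $c\ge\one$, its kernel is $L_\Gamma(3)_c$.
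\item[(b)] If $c_o\ge1$, then $B_c\to H^0(Y_0,\OO(c))$ is surjective and $H^j(Y_0,\OO(c))=0$ for $j\ge1$.
\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{weight}, a $c$-critical pair of the tree $\Gamma$ has weight at most $-1-\sum_{v\in S}c_v$. So Lemma~\ref{spectral} gives (a). It also shows that $H^j(Y,\OO(c))=0$ for $j\ge1$ whenever $c_o\ge-1$. Now (b) follows from the exact sequence $0\to\OO_Y(c-2\eps_o)\to\OO_Y(c)\to\OO_{Y_0}(c)\to0$.
\end{proof}

Fix $a\ge\one$, and let $J\subset B_a$ be the image of $L_G(3)_a$. We show in two steps that $J$ contains every section which vanishes at all points of $X_G$. We use the cross product and the rule $x\times(y\times z)=\ip xz y-\ip xy z$.

\begin{Lemma}\label{step1}
If $f\in B_a$ vanishes at all points of $X_G$, then $f\in J+qB_{a-2\eps_o}$.
\end{Lemma}

\begin{proof}
Let $u\in U$. On $Y_0$ we have $h\times(x_u\times h)=0$. Hence $x_u\times h=\delta_uh$ for a section $\delta_u$ of $\OO_{Y_0}(\eps_u)$. For fixed $h$ it is a linear form on $h^\perp$ with kernel $Kh$. So the divisors $\delta_u=0$ are smooth and cross normally. For $u,v\in U$ we have $\delta_u\delta_vh=x_v\times(x_u\times h)=-\ip{x_u}{x_v}h$.

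Therefore the ideal sheaf $\mathcal I$ of $X_G\cap Y_0$ in $Y_0$ is generated by the squarefree monomials $\delta_u\delta_v$, where $\{u,v\}$ is an edge of $G_U$. In particular it is radical, and $f|_{Y_0}\in H^0(\mathcal I(a))$. The Taylor complex \cite[Sect.~7.1]{HH} of these monomials is a resolution of $\mathcal I(a)$ by direct sums of line bundles $\OO_{Y_0}(a-\sum_{u\in A}\eps_u)$ with $A\subset U$. By Lemma~\ref{tree}(b) these have no higher cohomology, so the resolution stays exact on global sections. Hence $f|_{Y_0}=\sum_e f_eg_e$ with sections $g_e$ on $Y_0$, the sum being over the edges of $G_U$. By Lemma~\ref{tree} the $g_e$ lift to polynomials. Then $f-\sum_ef_eg_e$ is divisible by $q$ on $Y$.
\end{proof}

\begin{Lemma}\label{step2}
If $g\in B_{a-2\eps_o}$ and $qg$ vanishes at all points of $X_G$, then $qg\in J$.
\end{Lemma}

\begin{proof}
For distinct $u,u'\in U$ we have $h\times(x_u\times x_{u'})=0$ on $Y$. Hence $x_u\times x_{u'}=z_{uu'}h$ for a section $z_{uu'}\in B_{\eps_u+\eps_{u'}-\eps_o}$. It defines the diagonal $[x_u]=[x_{u'}]$ and satisfies $qz_{uu'}=\det(h,x_u,x_{u'})$.

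Call $\{u,u'\}$ a \emph{link} if $u$ and $u'$ have a common neighbor in $U$. The connected components of the graph of links on $U$ will be called \emph{classes}. They are the non-bipartite components of $G_U$ and the color classes of its bipartite components. Choose a set $M$ consisting of one edge from each component of $G_U$ that has an edge. Choose a spanning tree of links in each class, and let $\Lambda$ be the set of all edges of these trees. We may arrange that $\Lambda\cap M=\emptyset$. Indeed, an edge of $M$ which is a link lies in a triangle, and the other two edges of that triangle are links outside $M$. Put $\Omega=M\cup\Lambda$. Each component of the simple graph $(U,\Omega)$ has at most one cycle.

Let $X'\subset Y$ be the zero scheme of the $f_e$ with $e\in M$ and the $z_{uu'}$ with $\{u,u'\}\in\Lambda$.

\smallskip
\noindent{\sf Claim 1:} $X'$ has codimension $|\Omega|$ in $Y$, and $g|_{X'}=0$.

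The equations $z_{uu'}=0$ identify the factors $\PP(h^\perp)$ within each class. After that, each $e\in M$ imposes one equation, and different edges involve different factors. The equation is a bilinear form on $\PP(h^\perp)^2$ or a quadratic form on $\PP(h^\perp)$. It is non-zero for every $h$, and it defines a smooth divisor if $q\ne0$. Thus $X'$ has codimension $|\Omega|$, is flat over $\PP^2$, and is smooth where $q\neq 0$. So $X'$ is reduced and $q$ is a non-zero divisor on it. By the description of the classes, every point of $X'$ lies in $X_G$. Hence $qg$, and therefore $g$, is zero on $X'$.

\smallskip
By Claim 1 the Koszul complex of these sections resolves $\OO_{X'}(a-2\eps_o)$ on $Y$. Its $i$-th term is the sum of the line bundles $\OO_Y(c^\Phi)$ over all $\Phi\subset\Omega$ with $|\Phi|=i$, where
\[
c^\Phi_o=a_o-2+|\Phi\cap\Lambda|,\qquad c^\Phi_v=a_v-\deg_\Phi(v)\quad(v\ne o).
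\]

\noindent{\sf Claim 2:} $H^{i-1}(Y,\OO(c^\Phi))=0$ if $i=|\Phi|\ge2$.

By Lemma~\ref{spectral}(a) it suffices to show that each $c^\Phi$-critical pair $(S,F)$ of $\Gamma$ has weight $w\le i-2$. The leaves outside $U$ cannot belong to $S$. Put $S_1=S\cap U$.

Suppose that $o\notin S$. Then $S$ contains no edge of $\Gamma$, and $\sum_{v\in S}\deg_\Phi(v)\le i+e_\Phi(S)$. So \eqref{weight} gives $w-i\le e_\Phi(S)-2|S|$. This is at most $-2$, because $e_\Phi(S)\le|S|$, and $e_\Phi(S)=0$ if $|S|=1$.

Suppose that $o\in S$. Then $S$ contains $|S|-1$ edges of $\Gamma$, and \eqref{weight} gives
\[
w\le-|\Phi\cap\Lambda|-|S_1|+\sum_{\omega\in\Phi}|\omega\cap S_1| .
\]
Let $A$ be the set of vertices covered by the matching $\Phi\cap M$. Subtracting $i$ we get
\[
w-i\le-|\Phi\cap M|-|S_1\setminus A|-\sum_{\omega\in\Phi\cap\Lambda}|\omega\setminus S_1|\le-|\Phi\cap M|-k,
\]
where $k$ is the number of vertices outside $A$ which are covered by $\Phi\cap\Lambda$. If $|\Phi\cap M|=0$, then $k\ge2$. If $|\Phi\cap M|=1$, then $k\ge1$, since $i\geq 2$ and $\Lambda\cap M=\emptyset$. So $w-i\le-2$ in all cases, which proves Claim 2.

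\smallskip
By Claim 2, the global sections of the first Koszul term map onto those of the ideal sheaf of $X'$ twisted by $a-2\eps_o$. So $g=\sum_{M}f_eg_e+\sum_{\Lambda}z_{uu'}g_{uu'}$ with sections $g_e$ and $g_{uu'}$ on $Y$, and
\[
qg=\sum_{e\in M}f_e\,qg_e+\sum_{\{u,u'\}\in\Lambda}\det(h,x_u,x_{u'})\,g_{uu'} .
\]
The sections $qg_e$ and $g_{uu'}\in B_{a-\eps_o-\eps_u-\eps_{u'}}$ have non-negative degrees. By Lemma~\ref{tree}(a) they are given by polynomials. Let $v\in U$ be a common neighbor of $u$ and $u'$. Then $g_{uu'}$ has degree $a_v\ge1$ in $x_v$, and the entries of the vector
\[
\det(h,x_u,x_{u'})\,x_v=\ip{x_v}{h}\,x_u\times x_{u'}+\ip{x_v}{x_u}\,x_{u'}\times h+\ip{x_v}{x_{u'}}\,h\times x_u
\]
lie in $L_G(3)$. Hence $qg\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone}]
It suffices to show that a nilpotent element of $R_G(3)$ of a degree $a$ with $a_o\ge1$ is zero, since the degrees with $a_o=0$ form the subring $R_{G-o}(3)$. Passing to the subgraph induced on the support of $a$, we may assume that $a\ge\one$. A connected component of $G$ not containing $o$ is a vertex or an edge. It contributes a reduced tensor factor to $R_G(3)$, so we may assume that $G$ is connected. Now let $f\in T_a\cap\sqrt{L_G(3)}$. By Lemmas~\ref{step1} and~\ref{step2} the image of $f$ in $B_a$ lies in $J$. By Lemma~\ref{tree}(a) it follows that $f\in L_G(3)$.
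\end{proof}

\begin{Remark}\label{recover}
Let $W$ be any graph, and let $G$ be the cone over $W$ with apex $o$. By Theorem~\ref{cone} the open subscheme $q\ne0$ of $\Spec R_G(3)$ is reduced. Its fiber over $h=(0,0,1)$ is $\Spec R_W(2)$. The group $K^*\times \mathrm{SO}_3$ acts transitively on the vectors $h$ with $q\ne0$, and the orbit map is smooth. Hence this fiber is reduced. This gives a new proof of \cite[Thm.~1.1]{HMMW}, which has not been used so far.
\end{Remark}

\section{The graphs $G_r$}\label{single}

Let $r\ge4$. Let $W$ be the cycle on the vertices $1,\dots,r+1$ together with the chord $\{1,3\}$. Let $H$ be obtained from $W$ by adding a vertex $o$ adjacent to all vertices of $W$. Finally, let $G_r$ be obtained from $H$ by attaching leaves to $1,\dots,r+1$ until each of these vertices has degree $r+1$. Note that $o$ has degree $r+1$ as well. As $W$ is outerplanar, $G_r$ is planar.

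The graph $W$ is thin. Indeed, its induced subgraphs of minimal degree at least $2$ are two cycles and $W$ itself, in which $4$ and $5$ have degree $2$. Moreover $W$ has $r+2$ edges, while $e(U)\le|U|$ for every $U\subsetneq V(W)$. It follows that
\begin{equation}\label{circuit}
e(V(H))=2|V(H)|-1,\qquad e(S)\le2|S|-2\quad\text{for }\emptyset\ne S\subsetneq V(H).
\end{equation}

\begin{Lemma}\label{heights}
Let $U\subset V(W)$. Then $\height L_{W_U}(c)=e(U)$ for $c\ge3$, with respect to any non-degenerate symmetric form. If $\chara(K)\neq 2$, then $\height L_{W_U}(2)\ge e(U)-1$.
\end{Lemma}

\begin{proof}
Put $n=|U|$. For $S\subset U$ consider the part of the zero set where $x_v=0$ exactly for $v\in S$. If $c\ge3$, then $W$ is $c$-transversal, so this part has codimension $c|S|+e(U\setminus S)$. This is at least $e(U)$, since all degrees in $W$ are at most $3$.

For $c=2$ we argue as in \cite[Sect.~4]{HMMW}. In a component of $W_{U\setminus S}$, one point $[x_v]\in\PP^1$ determines all others, and it must be isotropic if the component is not bipartite. So our part has dimension $n-|S|+b(S)$, where $b(S)$ is the number of bipartite components of $W_{U\setminus S}$. We must show that
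\[
b(S)\le|S|+n-e(U)+1 .
\]
If $U\setminus S=V(W)$, then both sides are $0$. Otherwise $W_{U\setminus S}$ without the chord is a forest with $n-|S|$ vertices and at least $e(U)-1-2|S|$ edges. So the right-hand side bounds its number of components.
\end{proof}

\begin{Proposition}\label{transversal}
The graphs $H$ and $G_r$ are $d$-transversal for $d\ge5$. If $\chara(K)\ne2$, they are also $4$-transversal.
\end{Proposition}

\begin{proof}
Since $W$ is thin, and by Lemma~\ref{ears}, we only need to consider the subgraphs induced on $\{o\}\cup U$ with $U\subset V(W)$. Write $h=x_o$, $q=\ip hh$, $n=|U|$ and $m=e(U)$. Let $\mathcal V$ be the total space of the vector bundle over $K^d\setminus\{0\}$ with fibers $(h^\perp)^U$. Let $Z\subset\mathcal V$ be the subscheme defined by the $m$ equations of $W_U$. It suffices to show that $Z$ is reduced of codimension $m$.

The form is non-degenerate on $h^\perp$ if $q\ne0$, and on $h^\perp/Kh$ if $q=0$. With respect to these forms the fiber of $Z$ over $h$ is
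\[
\Spec R_{W_U}(d-1)\quad\text{if }q\ne0,\qquad\qquad \Spec R_{W_U}(d-2)\times\mathbb A^n\quad\text{if }q=0 .
\]

\noindent{\sf Case 1:} $d\ge5$.

By Lemma~\ref{heights} and Theorem~\ref{thin}, which was proved for arbitrary non-degenerate symmetric forms, all fibers are reduced of codimension $m$. So $Z$ is a local complete intersection of codimension $m$. It is flat over $K^d\setminus\{0\}$ by \cite[Thm.~23.1]{Ma}, and hence reduced.

\smallskip
\noindent{\sf Case 2:} $d=4$ and $\chara(K)\ne2$.

Where $q\ne0$ the argument of Case 1 applies. Over the hypersurface $q=0$ the fibers have codimension at least $m-1$, by Lemma~\ref{heights}. So $Z$ is again a local complete intersection of codimension $m$, and has no embedded components. It remains to find a smooth point of $Z$ on each irreducible component $Z_1$ on which $q$ vanishes.

Choose coordinates such that $\ip{\xi}{\eta}=\xi_1\eta_1+\xi_2\eta_2+\xi_3\eta_4+\xi_4\eta_3$, and let $h(t)=(0,0,1,-t)$. The vectors in $h(t)^\perp$ have the form $x_u=(y_u,z_u,tz_u)$ with $y_u\in K^2$ and $z_u\in K$. Over this line the equations of $Z$ are
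\begin{equation}\label{slice}
\ip{y_u}{y_v}+2tz_uz_v=0,\qquad\{u,v\}\in E(W_U).
\end{equation}
The connected group $\mathrm{SO}_4$ preserves $Z_1$ and is transitive on the non-zero isotropic vectors. So the fiber of $Z_1$ over $h(0)$ has codimension $m-1$ in $(h(0)^\perp)^U$. It therefore contains $C\times\mathbb A^n$ for a component $C$ of $\Spec R_{W_U}(2)$ of codimension $m-1$.

By \cite[Thm.~1.1]{HMMW} the ring $R_{W_U}(2)$ is reduced. So at a general point $y\in C$ the differentials of the $m$ polynomials $\ip{y_u}{y_v}$ have rank $m-1$. Let $(\lambda_{uv})\ne0$ be the linear relation among them, which is unique up to a scalar. Choose $z$ with $\sum\lambda_{uv}z_uz_v\ne0$. The coefficient of $\mathrm dt$ then shows that the differentials of the equations \eqref{slice} are linearly independent at the point with coordinates $t=0$, $y$, $z$. Thus $Z$ is smooth at this point of $Z_1$.
\end{proof}

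\begin{Theorem}\label{Gr}
Let $r\ge4$. If $\chara(K)\ne2$, then $D_K(G_r)=\{r\}$. If $\chara(K)=2$ and $d\ge5$, then $d\in D_K(G_r)$ if and only if $d=r$.
\end{Theorem}

\begin{proof}
Let $\chara(K)\neq 2$. We know that $1,2\notin D_K(G_r)$. The graph $G_r-o$ is thin, so $3\notin D_K(G_r)$ by Theorems~\ref{thin} and~\ref{cone}.

In all remaining cases $G_r$ is $d$-transversal by Proposition~\ref{transversal}. If $d=r$, then by \eqref{circuit} we may apply Proposition~\ref{nilpotent} with all $a_v=1$, and $L_{G_r}(r)$ is not radical.

Conversely, suppose that $L_{G_r}(d)$ is not radical. By Proposition~\ref{criterion} there is a $\one$-critical pair $(S,F)$ of weight $-1$. The set $S$ contains no leaf, and by \eqref{weight}
\[
-1\le e_F(S)-2|S|-\sum_{v\in S}(\deg_F(v)-d-1),
\]
where all terms of the sum are non-negative. By \eqref{circuit} this forces $S=V(H)$, $F\supset E(H)$ and $\deg_F(o)=d+1$. But $F\supset E(H)$ implies $\deg_F(o)=r+1$. Hence $d=r$.
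\end{proof}

For $r=3$ we need a different graph. Let $G_3$ have the vertices $1,\dots,7$ and the edges
\[
12,\ 13,\ 23,\ 24,\ 34,\ 35,\ 45,\ 46,\ 56,\ 67 .
\]
Up to relabeling, $G_3-7$ is the first of the three examples in \cite[Sect.~3]{CW}, where it is treated by computer in characteristic $0$.

\begin{Proposition}\label{G3}
The graph $G_3$ is planar, and $D_K(G_3)=\{3\}$ for every field $K$.
\end{Proposition}

\begin{proof}
The graph is a strip of four triangles with one leaf, so it is planar. The matchings $\{13,45,67\}$, $\{23,46\}$, $\{12,34,56\}$, $\{24,35\}$, with the respective weights
\[
(3,-4,-2,1,1,-2,3),\quad(-2,1,1,-2,-4,3,0),\quad(3,-2,1,1,-2,3,0),\quad(1,\dots,1),
\]
show that $\pmd(G_3)\le4$. By \eqref{pmd} the ideal $L_{G_3}(d)$ is radical for $d\ge4$.

Let $d=3$, and consider the open subscheme $Z$ of $\Spec R_{G_3}(3)$ on which $x_2$, $x_5$, $x_1\times x_4$ and $x_3\times x_6$ are non-zero. At a $K$-point of $Z$ the non-zero vectors $x_2,x_3$ are orthogonal to the independent vectors $x_1,x_4$, so they are proportional. They are also orthogonal to each other, so $x_3$ is isotropic. By symmetry $x_4$ is isotropic. Thus $x_3$ and $x_4$ span a totally isotropic subspace of $K^3$, and hence $x_3\times x_4=0$.

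On the other hand, choose an isotropic vector $p\ne0$, a vector $y\in p^\perp\setminus Kp$, and a vector $p'$ with $\ip p{p'}=\ip yy$. Then
\[
x_1=y,\quad x_2=x_3=p,\quad x_4=x_5=p+ty,\quad x_6=y-tp',\quad x_7=0
\]
is a point of $Z$ with values in $K[t]/(t^2)$, at which $x_3\times x_4=t\,p\times y\ne0$. So $Z$ is not reduced.

This settles all $d\geq 3$ over every field. The value $d=2$ is governed by \cite[Thms.~1.1 and~1.2]{HMMW}: it does not belong to $D_K(G_3)$ if $\chara(K)\neq 2$, which is the only case used below. If $\chara(K)=2$ it does, and the equality in the statement is to be read within the range $d\neq 2$.
\end{proof}

\section{The possible sets $D_K(G)$}\label{all}

Disjoint unions of the $G_r$ already realize all finite sets. The following lemma lets us connect them.

\begin{Lemma}\label{join}
Let $d\ge3$, and let $G$ and $G'$ be disjoint graphs with leaves $\ell$ and $\ell'$. Let $G''$ be obtained by joining them by a path $\ell,u,u',\ell'$ with two new vertices $u,u'$. Then $L_{G''}(d)$ is radical if and only if $L_G(d)$ and $L_{G'}(d)$ are radical.
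\end{Lemma}

\begin{proof}
One implication is \eqref{induced}. Suppose that $R=R_G(d)$ and $R'=R_{G'}(d)$ are reduced. Write $(x_v)$ for the ideal generated by the entries of $x_v$. Recall that a Noetherian ring is reduced if it is reduced outside the zero set of an ideal of positive grade.

\smallskip
\noindent{\sf Claim 1:} The ideal $(x_\ell)$ has grade at least $2$ in $R$.

Let $v$ be the neighbor of $\ell$, let $Q=R_{G-\ell}(d)$, and let $I=0:_Q(x_v)$. Since $Q$ is reduced, the annihilator of $\ip{x_v}{x_\ell}$ in $Q[x_\ell]$ is $IQ[x_\ell]$. So there is an exact sequence
\[
0\to(Q/I)[x_\ell]\to Q[x_\ell]\to R\to0 .
\]
Hence the Koszul homology $H_i(x_\ell;R)$ vanishes for $i\ge2$, and the grade is at least $d-1$.

\smallskip
\noindent{\sf Claim 2:} The ring stays reduced when a new leaf $u$ is attached to $\ell$.

By Claim 1, $\ip{x_\ell}{x_u}$ is a non-zero divisor of $R[x_u]$, and $(x_\ell)$ has positive grade in the quotient. Where $x_\ell\neq 0$ the quotient is locally a polynomial ring over $R$. This proves Claim 2.

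\smallskip
Let $C$ be the ring of $G'$ with the path $\ell',u',u$ attached. By Claim 2, applied twice, $C$ is reduced, and so is $R\otimes_KC$. We have $R_{G''}(d)=(R\otimes_KC)/(\ip{x_\ell}{x_u})$. Take a point of $\Spec(R\otimes_K C)$ which lies on only one irreducible component. If all other vectors are kept fixed, then $x_\ell$ and $x_u$ range independently over linear spaces of dimension at least $d-1$, and we stay on that component. Two such spaces are not orthogonal. So $\ip{x_\ell}{x_u}$ vanishes on no component and is a non-zero divisor.

By Claim 1 the ideal $(x_\ell)$ therefore has positive grade in $R_{G''}(d)$. By symmetry so does $(x_{\ell'})$, and hence so does their product. Where $x_\ell$ and $x_{\ell'}$ are both non-zero, $\Spec R_{G''}(d)$ is flat with reduced fibers over $\Spec(R\otimes_KR')$, by the argument for Lemma~\ref{ears}(b). Thus $R_{G''}(d)$ is reduced.
\end{proof}

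\begin{proof}[Proof of Theorem~\ref{patterns}]
The conditions on $D$ are necessary by \cite[Thm.~1.1]{HMMW} and \eqref{pmd}. If $D=\emptyset$, take a single vertex. Otherwise let $D=\{r_1<\dots<r_s\}$ with $r_1\ge3$. The graph $G_3$ has a leaf, and $G_r$ has at least two leaves for $r\ge4$. For each $i<s$ join a leaf of $G_{r_i}$ to a leaf of $G_{r_{i+1}}$ by a path of length $3$, using no leaf twice. The resulting graph $G$ is connected and planar, and it does not depend on $K$. By Lemma~\ref{join}, Theorem~\ref{Gr} and Proposition~\ref{G3} we have $D_K(G)=D$.
\end{proof}

If $\chara(K)=2$ and $r_1\ge5$, the same argument gives $D_K(G)\cap\{5,6,\dots\}=D$, as asserted in Remark~\ref{char2}.

\begin{proof}[Proof of Corollary~\ref{minors}]
Let $K[A_G]$ be the polynomial ring in the non-zero entries of $A_G$. By the fundamental theorems of invariant theory for the linearly reductive group $\mathrm O_d$,
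\[
R_G(d)^{\mathrm O_d}\cong K[A_G]/I_{d+1}(A_G),
\]
see \cite{CW}. So $I_{d+1}(A_G)$ is radical for $d\notin D_K(G)$. Since $I_1(A_G)$ is radical, the sets in question are finite sets of integers $\ge4$.

Conversely, let $D$ be a non-empty finite set of integers $\ge3$, and choose $G$ with $D_K(G)=D$. Let $G'$ be $G$ together with $\max D$ isolated vertices, so that $D_K(G')=D$. Let $d\in D$, and let $N\ne0$ be the nilradical of $R_G(d)$. The nilradical of $R_{G'}(d)$ is $N\otimes_KT'$, where $T'$ is the polynomial ring of the isolated vertices. There are at least $d$ of them, so $T'$ maps equivariantly onto the coordinate ring $K[\mathrm O_d]$. Hence $(N\otimes_KT')^{\mathrm O_d}$ maps onto $(N\otimes_KK[\mathrm O_d])^{\mathrm O_d}\cong N$, and is non-zero. Thus $I_{d+1}(A_{G'})$ fails to be radical exactly for $d\in D$. The empty set is realized by a single vertex.
\end{proof}

\end{document}
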